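# A short proof of the classification of complex psd-minimal polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart, Gouveia and Torres proved, with computer algebra, that the complex psd-minimal polygons are the triangles, the quadrilaterals and the Pappus hexagons. We give a short proof by hand. One calculation with right angles excludes pentagons, non-Pappus hexagons and all larger polygons at once, and the same normal form gives the converse. As a by-product, we show that the regular hexagonal prism is complex psd-minimal, which corrects a three-dimensional statement in their paper.

## 1. Introduction

A *Hermitian lift of size $N$* of a polytope expresses it as a linear image of an affine slice of the cone of $N\times N$ positive semidefinite Hermitian matrices. An $m$-dimensional polytope is *complex psd-minimal* if it has such a lift of size $m+1$, the least possible size.

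Let $P$ be a convex polygon with vertices $v_1,\dots,v_n$ in cyclic order, with indices modulo $n$. Let $\ell_k$ be the line $v_kv_{k+1}$. A hexagon is a *Pappus hexagon* if, for every $k$, the lines $\ell_{k+1}$, $\ell_{k+4}$ and $v_kv_{k+3}$ are concurrent, possibly at infinity. We prove the main theorem of [1].

**Theorem** (Bogart–Gouveia–Torres). *A convex polygon is complex psd-minimal if and only if it is a triangle, a quadrilateral or a Pappus hexagon.*

**Previous work.** Triangles and quadrilaterals are psd-minimal even over the reals [5]; for recent bounds on real lifts of larger size, see [6]. Goucha, Gouveia and Silva [2] showed that no pentagon is complex psd-minimal and that the regular hexagon is.

The only proof of the full classification that I know is the one in [1, §§2–3]. It develops an obstruction based on trinomials in the slack ideal and lattices of their exponents, and then treats $n=5$, $n=6$ and $n\ge7$ separately. The last two cases draw on eight trinomials whose membership in an ideal of minors is checked by computer. The converse uses a matrix whose rank is also checked by computer.

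**What is new.**

* Necessity is one argument for all $n\ge5$. A calculation in five consecutive columns of the slack matrix shows that $\ell_2$, $\ell_5$ and $v_1v_4$ are concurrent. Convexity then forces $n=6$.
* For sufficiency, we write the slack matrix so that its nonzero entries are products of $s$, $t$, $1+s$ and $1+t$. The required complex matrix and its rank can then be read off.
* No ideals, lattices or machine computations are used, and no result of [1] is assumed.

Two ideas come from earlier work. Lemma 3 is a four-term version of the observation that trinomial relations force right angles [2, §4], whose real precursor is in [4]. The expression of the Pappus condition as a vanishing $2\times2$ minor appears in [1].

The proof occupies Sections 2–4. Section 5, on dimension three, is not needed for it.

## 2. Preliminaries

Let an $m$-polytope have vertices $v_j$ and facet inequalities $h_k\ge0$. Its *slack matrix* $S_{kj}=h_k(v_j)$ has rank $m+1$. The one external result we use is the general factorization theorem of Gouveia, Parrilo and Thomas [3], in the Hermitian form stated in [2, §1]:

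> A Hermitian lift of size $N$ exists if and only if $S_{kj}=\operatorname{tr}(X_kY_j)$ for some $N\times N$ positive semidefinite Hermitian matrices $X_k,Y_j$.

Write $|A|^2$ for the matrix with entries $|A_{kj}|^2$. A *root* of $S$ is a complex matrix $A$ of rank at most $m+1$ with $|A|^2=S$. The following standard criterion ([5], [2, §4]) is also the starting point of [1]. We include its proof for completeness.

**Lemma 1.** *A polytope is complex psd-minimal if and only if its slack matrix has a root.*

*Proof.* A root can be written as $A_{kj}=x_k^*y_j$ with $x_k,y_j\in\mathbb C^{m+1}$. Take $X_k=x_kx_k^*$ and $Y_j=y_jy_j^*$.

Conversely, take a factorization of size $m+1$. For a face $G$, let $W_G\subseteq\mathbb C^{m+1}$ be the sum of the ranges of the $Y_j$ with $v_j\in G$. Then $X_kW_G=0$ exactly when facet $k$ contains $G$. So $W_G$ grows strictly along every chain of faces, which forces $\dim W_G=\dim G+1$. Taking $G$ to be a vertex or a facet shows that all $Y_j$ and $X_k$ have rank one. Write $X_k=x_kx_k^*$ and $Y_j=y_jy_j^*$. Then $(x_k^*y_j)$ is a root. ∎

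Scaling rows and columns of $S$ by positive numbers does not affect whether it has a root.

Now let $S$ be the slack matrix of the polygon $P$, with $h_k$ vanishing on $\ell_k$. For $n\ge5$,

$$
\ell_2,\ \ell_5,\ v_1v_4\ \text{ are concurrent}\iff S_{21}S_{54}=S_{24}S_{51}, \tag{1}
$$

because both sides say that $h_2$ and $h_5$ are proportional on the line $v_1v_4$. The equation is unaffected by scaling rows and columns.

Call a complex $n\times n$ matrix $A$ a *polygon matrix* if it has rank at most $3$ and $A_{kj}=0$ exactly when $j\in\{k,k+1\}$. Both $S$ and its roots are polygon matrices. Write $A_j$ for column $j$.

The columns $A_j$ and $A_{j+1}$ have different zeros, so they are independent. Row $j$ shows that no other column lies in their span. Hence, for $n\ge4$, any three of four consecutive columns are a basis of the column space, and *the four satisfy a linear relation with all coefficients nonzero*. For $S$ the coefficients alternate in sign, because the diagonals of a convex quadrilateral cross.

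**Lemma 2** (normal form). *Let $n\ge5$. The columns of a polygon matrix $A$ can be rescaled so that*

$$
A_1=\sigma A_2-A_3+A_4,\qquad A_5=A_2-A_3+\tau A_4, \tag{2}
$$

*where $\sigma=1+s$, $\tau=1+t$, and $s,t,\sigma,\tau$ are nonzero. If $A=S$, the scaling factors and $s,t$ can be taken positive.*

*Proof.* Express $A_1$ and $A_5$ in the basis $A_2,A_3,A_4$. Rescale $A_1$ and $A_5$ to make both coefficients of $A_3$ equal to $-1$. Then rescale $A_4$ and $A_2$ to obtain (2). For $S$, the alternating signs make all four factors positive.

By (2) and the zero pattern, rows $1$ and $4$ begin, up to scale, with

$$
(0,0,1,1,t)\qquad\text{and}\qquad(s,1,1,0,0). \tag{3}
$$

So $s$ and $t$ are nonzero, and they are positive if $A=S$. ∎

## 3. Necessity

For complex numbers $x,y$, write $x\perp y$ if $\operatorname{Re}(x\bar y)=0$. Thus $x\perp1$ means that $x$ is purely imaginary.

**Lemma 3** (rectangles). *Let $A$ and $|A|^2$ be polygon matrices with $A_1+A_3=A_2+A_4$. Then the first four entries $a,b,c,d$ of any row of $A$ form a possibly degenerate rectangle in $\mathbb C$. That is, the side $a-b=d-c$ is perpendicular to the side $b-c$.*

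*Proof.* In the first four columns, rows $1,2,3$ of $A$ are nonzero multiples of

$$(0,0,1,1),\qquad(1,0,0,1),\qquad(1,1,0,0).$$

The same is therefore true of $|A|^2$. These vectors are independent and satisfy $x_1+x_3=x_2+x_4$. Since $|A|^2$ has rank at most $3$, all its rows satisfy this equation. Substituting $a=b-c+d$ gives

$$
0=|a|^2+|c|^2-|b|^2-|d|^2=2\operatorname{Re}\big((b-c)\overline{(d-c)}\big),
$$

as required. ∎

Let $P$ be complex psd-minimal with $n\ge5$. Take a root $A$ of $S$ and put it in the normal form (2). This only rescales the columns of $|A|^2$ by positive numbers.

**Step 1: the lines $\ell_2$, $\ell_5$ and $v_1v_4$ are concurrent.** Apply Lemma 3 to the rescaled consecutive columns $A_1,\sigma A_2,A_3,A_4$, and then to $A_2,A_3,\tau A_4,A_5$. If a row of $A$ has entries $(b,c,d)$ in columns $2,3,4$, the two right angles at $c$ give

$$
\text{(I)}\quad \sigma b-c\ \perp\ d-c,\qquad\qquad \text{(II)}\quad b-c\ \perp\ \tau d-c .
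$$

Both conditions are unaffected by scaling the row. We use three rows.

* Row $4$ has $(b,c,d)=(1,1,0)$ by (3). So (I) says that $s$ is imaginary.
* Row $1$ has $(b,c,d)=(0,1,1)$ by (3). So (II) says that $t$ is imaginary.
* Row $5$ has $b,d\ne0$. Scale it so that $b=1$, and put $r=\tau d\neq0$. Since $A_{55}=0$, (2) gives $c=1+r$. So (II) says that $r$ is imaginary.

Condition (I) for row $5$ now reads

$$
s-r\ \perp\ -1-\frac{tr}{1+t}.
$$

The left side is imaginary. The right side is not real, because $tr$ is real and nonzero while $1+t$ is not real. A nonzero imaginary number is perpendicular only to real numbers, so $r=s$.

Thus $c=\sigma b$ in row $5$, and (2) gives $A_{51}=A_{54}$. It also gives $A_{21}=A_{24}$, because $A_{22}=A_{23}=0$. Taking squared moduli and applying (1) proves the concurrency.

**Step 2: $P$ is a Pappus hexagon.** Let $O$ be the point of the projective plane where $\ell_2$ meets $v_1v_4$. By Step 1, $\ell_5$ passes through $O$. The relabelling $v_j\mapsto v_{5-j}$ preserves $\ell_2$ and $v_1v_4$, and replaces $\ell_5$ by $\ell_{n-1}$. So $\ell_{n-1}$ passes through $O$ as well.

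Three distinct edge lines of a convex polygon are never concurrent. Otherwise the three functions $h_k$ would be linearly dependent. As all are positive inside $P$, one would be a positive combination of the other two, and those two would vanish on its edge.

Since $\ell_2$ differs from both $\ell_5$ and $\ell_{n-1}$, we get $\ell_5=\ell_{n-1}$, that is, $n=6$. Step 1, applied to each cyclic relabelling, now says that $P$ is a Pappus hexagon. ∎

## 4. Sufficiency

For a triangle, the entrywise square root of $S$ is a root. For a quadrilateral, scale the columns so that $S_1+S_3=S_2+S_4$. The two nonzero entries of each row are then equal. So $S$ scales to a $0/1$ matrix, which is its own root.

Let $P$ be a Pappus hexagon, and put $S$ in the normal form (2), with $s,t>0$. We claim that, up to positive scaling of the rows and of the last column, $S$ equals

$$
M(s,t)=\begin{pmatrix}
0&0&1&1&t&st\\
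1&0&0&1&\tau&\sigma\tau\\
\sigma&1&0&0&1&\sigma\tau\\
s&1&1&0&0&st\\
s&\tau&\sigma\tau&s&0&0\\
0&t&\sigma\tau&\sigma&t&0
\end{pmatrix},\qquad \sigma=1+s,\quad\tau=1+t .
$$

Consider the first five columns. By (2), a row is determined there by its entries $(b,c,d)$ in columns $2,3,4$.

* Rows $1$ to $4$ are determined up to scale by their two zeros.
* In row $5$, the Pappus condition (1) gives $S_{51}=S_{54}$, so $c=\sigma b$. Then $S_{55}=0$ gives $\tau d=sb$.
* In row $6$, the concurrency of $\ell_3$, $\ell_6$ and $v_2v_5$ likewise gives $S_{62}=S_{65}$, so $c=\tau d$. Then $S_{61}=0$ gives $\sigma b=td$.

The last column is the combination of $S_2,S_3,S_4$ that vanishes in rows $5$ and $6$. These rows are independent, so it is unique up to scale, and we may take

$$
S_6=\sigma\tau\,(S_2+S_4)-(1+s+t)\,S_3. \tag{4}
$$

This proves the claim.

The columns of $M(s,t)$ satisfy (2) and (4) identically in $s$ and $t$. So $M(s,t)$ has rank at most $3$ for all *complex* $s,t$. Its nonzero entries are products of $s$, $t$, $1+s$ and $1+t$, and for real $x>0$ we have

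$$|i\sqrt x|^2=x,\qquad |1+i\sqrt x|^2=1+x.$$

Hence $M(i\sqrt s,\,i\sqrt t)$ is a root of $M(s,t)$. By Lemma 1, $P$ is complex psd-minimal. This completes the proof of the Theorem. ∎

## 5. Dimension three, and a correction

Proposition 4.5 of [1] states that a complex psd-minimal $3$-polytope with a vertex of degree six has exactly seven vertices. Its proof has two cases. The first shows that all facets at such a vertex are triangles. Part (a) below recovers this by hand, in dual form, together with the restriction on facets in [1, Proposition 4.2].

The second case rests on a Gröbner basis computation. Part (b) shows that its conclusion, and hence Proposition 4.5, is false. The polygon classification in [1] does not depend on it.

**Proposition.**

(a) *Every facet of a complex psd-minimal $3$-polytope is a triangle, a quadrilateral or a Pappus hexagon. Every vertex of a hexagonal facet has degree three.*

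(b) *The prism over a regular hexagon is complex psd-minimal. So is its polar, a hexagonal bipyramid, which has eight vertices, two of them of degree six.*

*Proof.* (a) Restrict the slack matrix and a root to the columns of the vertices of a facet $H$. Both ranks drop to at most $3$, because the row of $H$ vanishes on these columns but not on the others. The rows of the facets sharing an edge with $H$ give a slack matrix of $H$ and a root of it, so the Theorem applies.

Suppose $H$ is a hexagon $v_1\cdots v_6$. By the rank bounds, (2), (I) and (II) hold for all the restricted rows. Let $F$ be a facet containing $v_5$ but not $v_4$. Since $F\cap H$ is a proper face of $H$, we have $v_2\notin F$.

The calculation for row $5$ in Step 1 used only that the row vanishes in column $5$ and not in columns $2$ and $4$. It determined that row up to scale. So the restricted row of $F$ is proportional to row $5$, and $v_6\in F$. Thus every facet at $v_5$ contains the edge $v_4v_5$ or the edge $v_5v_6$, and there are exactly three such facets. The same holds at each vertex of $H$.

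(b) The sum of rows $2$ and $5$ of $M(i,i)$ is

$$w=(1+i,\ 1+i,\ 2i,\ 1+i,\ 1+i,\ 2i).$$

Divide column $j$ of $M(i,i)$ by $w_j$, and call the result $A$. It has rank $3$, and its row space contains the all-ones vector $\mathbf 1$.

The matrix $|A|^2$ is $M(1,1)$ with its columns divided by $2,2,4,2,2,4$. Its rows are positive multiples of the cyclic shifts of $(0,0,1,2,2,1)$, so it is a slack matrix of the regular hexagon $H$. Put

$$
B=\begin{pmatrix}A&A\\ \mathbf 1&0\\ 0&\mathbf 1\end{pmatrix}.
$$

Then $|B|^2$ is a slack matrix of $H\times[0,1]$. The sum of the last two rows of $B$ lies in the span of the first six, so $B$ has rank at most $4$. By Lemma 1, the prism is complex psd-minimal. Polarity transposes the slack matrix up to positive scaling, so $B^{\mathsf T}$ shows the same for the bipyramid. ∎
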